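\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\operL}{\mathfrak{L}}
\newcommand{\HT}{\widehat{H}_T}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[The recursion for Hirzebruch classes of Schubert cells]{A direct proof of the recursion for Hirzebruch classes of Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aluffi, Mihalcea, Sch\"urmann and Su showed that the equivariant Hirzebruch classes of the Schubert cells in $G/B$, normalized or not, are obtained from the class of a point by operators of Demazure-Lusztig type. We prove this theorem with one fiber square and an induction on length. The argument uses no recursion in K theory, no Verdier-Riemann-Roch theorem, and no desingularization. It treats the two normalizations together, and it applies unchanged to motivic Chern and Chern-Schwartz-MacPherson classes. We also recover the formulas for the dual and Segre classes, and the Hecke relations.
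\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $G$ be a complex semisimple, simply connected group, with a Borel subgroup $B$, a maximal torus $T\subseteq B$ and Weyl group $W$. Set $X=G/B$. The Grothendieck group $\K_0^T(var/X)$ of $T$-varieties over $X$ maps to the completed equivariant homology of $X$ by two {\em Hirzebruch transformations}, the unnormalized $\widetilde{Td}^T_{y,*}$ and the normalized $Td^T_{y,*}$. They were introduced without group actions by Brasselet, Sch\"urmann and Yokura \cite{BSY}, and equivariantly by Weber \cite{Web} and by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS22}. Their values on the inclusion of a Schubert cell $X(w)^\circ=BwB/B$ are the {\em Hirzebruch classes} of the cell.

To a simple reflection $s_i$ corresponds a $\Pbb^1$-bundle $p_i:G/B\to G/P_i$, with relative tangent bundle $T_{p_i}$. Put $\partial_i=p_i^*(p_i)_*$ and
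\[
\widetilde{\calT}_i^H=\widetilde{Td}^T_y(T_{p_i})\,\partial_i-\id\,;\qquad
\calT_i^H=Td^T_y(T_{p_i})\,\partial_i-\id\,,
\]
where $\widetilde{Td}^T_y$ and $Td^T_y$ are the characteristic classes recalled in \S\ref{ss:H}. The purpose of this note is to give a short proof of the main theorem of \cite{AMSS22} (Theorems~1.1 and~6.11 there).

\begin{theorem}[cf.~Theorem \ref{thm:rec}]\label{thm:main}
If $w\in W$ and $ws_i>w$, then
\[
\widetilde{\calT}_i^H\big(\widetilde{Td}^T_{y,*}(X(w)^\circ)\big)=\widetilde{Td}^T_{y,*}(X(ws_i)^\circ)
\quad\text{and}\quad
\calT_i^H\big(Td^T_{y,*}(X(w)^\circ)\big)=Td^T_{y,*}(X(ws_i)^\circ)\,.
\]
Hence for every reduced word $w=s_{i_1}\cdots s_{i_k}$, the two classes of $X(w)^\circ$ are
$\widetilde{\calT}^H_{i_k}\cdots\widetilde{\calT}^H_{i_1}[e_{\id}]_T$ and
$\calT^H_{i_k}\cdots\calT^H_{i_1}[e_{\id}]_T$, where $e_{\id}$ is the point $B/B$.
\end{theorem}

The proof in \cite{AMSS22} has three stages. A recursion for motivic Chern classes is imported from \cite[Theorem~1.1]{AMSS19}, where it is derived from the Bott-Samelson log resolutions of Schubert varieties. (That method is also used in \cite{AM} for Chern-Schwartz-MacPherson (CSM) classes, and in \cite{KW} for twisted motivic Chern classes.) The recursion is then carried to homology by the Verdier-Riemann-Roch (VRR) theorem for the Todd transformation. Finally, the operators are commuted with an Adams operation.

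The shortest earlier route known to us starts from the identity
\begin{equation}\label{E:intro}
p_i^*(p_i)_![X(w)^\circ]=[X(w)^\circ]+[X(ws_i)^\circ]\qquad(ws_i>w)
\end{equation}
in $\K_0^T(var/X)$, a geometric form of Iwahori's multiplication rule \cite{Iwa}. One applies to it the VRR formula for the motivic transformation itself. As we recall it, this idea appears in \cite{AMSS23} for constructible functions and in \cite{AMSS19} for varieties over $X$, and we make no claim to it. On this route the work lies in the VRR formula, whose proof has two parts \cite[Corollary~2.1]{BSY}, \cite[Theorem~3.12]{SY}. First, compactification and resolution of singularities, here in their equivariant forms, show that proper maps from nonsingular varieties generate the Grothendieck group. Second, the formula is checked on such a map by base change.

Our observation is that \eqref{E:intro} makes the first part unnecessary. The operator $p_i^*(p_i)_!$ replaces a variety by a $\Pbb^1$-bundle over it, so it preserves the span of the nonsingular projective varieties. By \eqref{E:intro}, that span contains every Schubert cell. Only the base change calculation remains. We take it from \cite{BSY,SY} and carry it out in full, directly in cohomology and for an arbitrary multiplicative class. No operator then has to be transported from K theory, or from one normalization to the other.

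The existence of the motivic Chern and Todd transformations is a deep fact, and it is needed to state Theorem~\ref{thm:main}. We use only their functoriality and their values on nonsingular varieties. Section~\ref{s:prelim} recalls the definitions, and \S\ref{s:rec} contains the proof. In \S\ref{s:dual}, which is not needed for Theorem~\ref{thm:main}, we deduce the companion statements on dual classes, Segre classes and Hecke relations.

\section{Preliminaries}\label{s:prelim}
All varieties are complex, quasi-projective, and equipped with an action of $T$. All morphisms and vector bundles are equivariant. A {\em projective manifold} is an irreducible nonsingular projective variety.

\subsection{Equivariant (co)homology}
Let $\Lambda=\Q[y,(1+y)^{-1}]$. For a projective manifold $Z$ set
\[
\HT(Z)=\prod_{j\ge0}\big(H_T^{2j}(Z;\Q)\otimes\Lambda\big)\,.
\]
Poincar\'e duality identifies $H_T^{2j}(Z)$ with $H^T_{2(\dim Z-j)}(Z)$. A morphism $f$ of projective manifolds therefore has both a pull-back and a push-forward, and the latter preserves homological degree. We use two standard rules: the {\bf projection formula} $f_*(f^*a\cdot b)=a\cdot f_*b$, and {\bf base change} $f'_*\pi^*=p^*g_*$ for a fiber square of projective manifolds
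\begin{equation}\label{E:square}
\begin{CD}
Z' @>f'>> X\\
@V\pi VV @VVpV\\
Z @>g>> Y
\end{CD}
\end{equation}
with $p$ smooth. See \cite[Propositions~1.7 and~8.3]{Ful}, and \cite{EG98,AF} for the equivariant setting. Chow groups may replace homology throughout.

A power series $Q(x)\in\Q[y][[x]]$ defines a {\bf multiplicative class} $\varphi(E)=\prod_kQ(x_k)$, where the $x_k$ are the equivariant Chern roots of the vector bundle $E$. It commutes with pull-back, and $\varphi(E)=\varphi(E')\varphi(E'')$ for an exact sequence $0\to E'\to E\to E''\to0$.

\subsection{Schubert data}
The cell $X(w)^\circ$ is the $B$-orbit of the $T$-fixed point $e_w=wB/B$, and its dimension is the length $\ell(w)$. Let $\alpha_i$ be the simple root of $s_i$, and let $P_i=B\sqcup Bs_iB$. If $ws_i>w$ and $U=BwP_i/P_i$, then
\begin{equation}\label{E:bruhat}
p_i:X(w)^\circ\xrightarrow{\ \sim\ }U\qquad\text{and}\qquad p_i^{-1}(U)=X(w)^\circ\sqcup X(ws_i)^\circ\,,
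\end{equation}
with the larger cell open in $p_i^{-1}(U)$. These facts are part of the Bruhat decomposition \cite[Chapter~8]{Spr}. The first holds because $e_w$ and $p_i(e_w)$ have the same stabilizer in $B$: the only root of $wP_iw^{-1}$ which is not a root of $wBw^{-1}$ is $-w\alpha_i$, and it is negative. The second follows from $BwB\cdot Bs_iB=Bws_iB$.

\subsection{The equivariant Hirzebruch transformations}\label{ss:H}
The group $\K_0^T(var/X)$ is generated by the isomorphism classes $[f:Z\to X]$ of varieties over $X$, subject to $[Z\to X]=[V\to X]+[Z\setminus V\to X]$ for $V\subseteq Z$ open and invariant. For a locally closed invariant $Z\subseteq X$ we abbreviate $[Z\hookrightarrow X]$ to $[Z]$. By definition \cite[\S6.1]{AMSS22},
\[
\widetilde{Td}^T_{y,*}=td^T_*\circ MC_y\qquad\text{and}\qquad Td^T_{y,*}=\psi\circ td^T_*\circ MC_y\,.
\]
The three maps on the right are group homomorphisms which commute with proper push-forward. On a projective manifold $Z$ they are as follows.
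\begin{itemize}
\item The motivic Chern transformation $MC_y:\K_0^T(var/Z)\to\K_T(Z)[y]$ sends $[\id_Z]$ to $\lambda_y(T^*Z)=\sum_ky^k[\wedge^kT^*Z]$; see \cite[\S2.3]{FRW} or \cite[Theorem~4.2]{AMSS19}.
\item The Todd transformation $td^T_*:\K_T(Z)[y]\to\HT(Z)$ is linear in $y$ and sends $[E]$ to $\ch_T(E)\,Td^T(TZ)$; see \cite[Theorem~3.1]{EG00}.
\item The Adams operation $\psi$ multiplies $H^T_{2j}(Z)$ by $(1+y)^{-j}$. Equivalently, it multiplies $H_T^{2j}(Z)$ by $(1+y)^{j-\dim Z}$.
\end{itemize}
The multiplicative classes $\widetilde{Td}^T_y$ and $Td^T_y$ are those defined by the series
\[
\widetilde Q(x)=\frac{x(1+ye^{-x})}{1-e^{-x}}\qquad\text{and}\qquad Q(x)=\frac{\widetilde Q((1+y)x)}{1+y}\,.
\]
Both have coefficients in $\Q[y]$, since $\widetilde Q(0)=1+y$.

If $x_1,\dots,x_d$ are the Chern roots of $TZ$, then $td^T_*$ sends $\lambda_y(T^*Z)$ to $\prod_k\widetilde Q(x_k)$, and $\psi$ sends this product to $\prod_kQ(x_k)$. Pushing forward, we see that each of the pairs
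\[
(C,\varphi)=(\widetilde{Td}^T_{y,*},\widetilde{Td}^T_y)\qquad\text{and}\qquad(C,\varphi)=(Td^T_{y,*},Td^T_y)
\]
satisfies
\begin{equation}\label{E:norm}
C[f:Z\to X]=f_*\varphi(TZ)\qquad\text{whenever $Z$ is a projective manifold.}
\end{equation}

\section{Hirzebruch classes of Schubert cells}\label{s:rec}
Formula \eqref{E:norm} for a point gives $C[X(\id)^\circ]=[e_{\id}]_T$. Thus Theorem~\ref{thm:main} is a special case of the next statement.

\begin{theorem}\label{thm:rec}
Let $C:\K_0^T(var/X)\to\HT(X)$ be a group homomorphism which satisfies \eqref{E:norm} for a multiplicative class $\varphi$. If $ws_i>w$, then
\[
\big(\varphi(T_{p_i})\,\partial_i-\id\big)\,C[X(w)^\circ]=C[X(ws_i)^\circ]\,.
\]
\end{theorem}

\begin{proof}
Given any $f:Z\to X$, let $Z'=Z\times_{G/P_i}X$, with projections $\pi:Z'\to Z$ and $f':Z'\to X$. This is the square \eqref{E:square} for $p=p_i$ and $g=p_i\circ f$. Fiber products respect decompositions into an open set and its complement, so $D_i[f]:=[f']$ defines an endomorphism of $\K_0^T(var/X)$. By \eqref{E:bruhat},
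\begin{equation}\label{E:cells}
D_i[X(w)^\circ]=[p_i^{-1}(U)]=[X(w)^\circ]+[X(ws_i)^\circ]\qquad\text{if }ws_i>w\,.
\end{equation}

Suppose that $Z$ is a projective manifold. Then so is $Z'$, as it is a $\Pbb^1$-bundle over $Z$, and there is an exact sequence $0\to f'^*T_{p_i}\to TZ'\to\pi^*TZ\to0$. The projection formula and base change give
\[
f'_*\varphi(TZ')=\varphi(T_{p_i})\cdot f'_*\pi^*\varphi(TZ)=\varphi(T_{p_i})\cdot p_i^*(p_i)_*f_*\varphi(TZ)\,.
\]
Let $M\subseteq\K_0^T(var/X)$ be the subgroup generated by the projective manifolds over $X$. In view of \eqref{E:norm}, we have shown that for every $i$,
\begin{equation}\label{E:comm}
D_i(m)\in M\quad\text{and}\quad C(D_i(m))=\varphi(T_{p_i})\,\partial_i\,C(m)\qquad\text{for all }m\in M\,.
\end{equation}

The point $[X(\id)^\circ]$ lies in $M$. If $[X(w)^\circ]\in M$ and $ws_i>w$, then $[X(ws_i)^\circ]\in M$ by \eqref{E:cells} and \eqref{E:comm}. By induction on length, $M$ contains every Schubert cell. Now apply $C$ to \eqref{E:cells} and use \eqref{E:comm} with $m=[X(w)^\circ]$.
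\end{proof}

\begin{remark}
The class $[e_{\id}]_T$ has coefficients in $\Q[y]$, and the operators preserve this property. The identities of Theorem~\ref{thm:main} therefore hold over $\Q[y]$, and may be specialized at any value of $y$, including $y=-1$.
\end{remark}

\begin{remark}
The projection formula and base change also hold in $\K_T(-)[y]$. With $C=MC_y$ and $\varphi(E)=\lambda_y(E^\vee)$, the same proof gives the recursion for motivic Chern classes \cite[Theorem~1.1]{AMSS19}. With $\varphi$ the total Chern class and $C$ induced by the equivariant CSM transformation \cite{Ohm}, it gives the recursion of \cite{AM}.
\end{remark}

\begin{example}\label{ex:BS}
For a reduced word $w=s_{i_1}\cdots s_{i_k}$, the induction yields
\begin{equation}\label{E:expand}
[X(w)^\circ]=(D_{i_k}-\id)\cdots(D_{i_1}-\id)[X(\id)^\circ]\,.
\end{equation}
Write $[Z_{j_1\dots j_n}]=D_{j_n}\cdots D_{j_1}[X(\id)^\circ]$. This is a tower of $n$ $\Pbb^1$-bundles, mapping $B$-equivariantly to $X$. For $G=SL_3$, for instance,
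\[
[X(s_1s_2s_1)^\circ]=[Z_{121}]-[Z_{12}]-[Z_{21}]-[Z_{11}]+2[Z_1]+[Z_2]-[Z_\emptyset]\,.
\]
The towers are the Bott-Samelson varieties, and \eqref{E:expand} is the inclusion-exclusion formula for their boundary. It was obtained without showing that a tower is birational to its image, or that its boundary has normal crossings.
\end{example}

\section{Dual classes, Segre classes, and Hecke relations}\label{s:dual}
In \cite[Lemma~6.9, Theorems~6.12 and~6.13]{AMSS22}, the Hecke relations and the formulas for the dual and Segre classes are transported from the K-theoretic results of \cite{Lus,AMSS19,MS}. They also follow from Theorem~\ref{thm:rec} by standard Hecke algebra arguments, like those in the papers just cited.

Let $(C,\varphi)$ be either pair from \S\ref{ss:H}. Write $C_w=C[X(w)^\circ]$ and $\varphi_i=\varphi(T_{p_i})$, and set
\[
\calT_i=\varphi_i\partial_i-\id\,,\qquad\calT_i^\vee=\partial_i\circ\varphi_i-\id\,,\qquad\operL_i=\calT_i^\vee+(1+y)\id\,.
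\]
These operators are linear over the domain $R=\HT(pt)$, over which $\HT(X)$ is free of rank $|W|$. By the projection formula, $\partial_i$ is self-adjoint for the pairing $\langle a,b\rangle=\int_Xab$, so $\calT_i^\vee$ is adjoint to $\calT_i$. The class $\varphi(TX)$ is invertible, because its constant term is a unit of $\Lambda$. Let $w_0$ be the longest element of $W$.

\begin{corol}
The following hold.

(a) If $ws_i>w$, then $\calT_i^\vee\big(C_w/\varphi(TX)\big)=C_{ws_i}/\varphi(TX)$.

(b) $(\calT_i+\id)(\calT_i+y\id)=0$.

(c) If $v=w_0s_{i_1}\cdots s_{i_k}$ has length $\ell(w_0)-k$, then for all $u\in W$,
\[
\big\langle C_u,\ \operL_{i_k}\cdots\operL_{i_1}[e_{w_0}]_T\big\rangle=\delta_{u,v}\,\varphi(T_{e_{w_0}}X)\,.
\]

(d) The $\calT_i$ satisfy the braid relations of $W$. The $\calT_i^\vee$ satisfy the same quadratic and braid relations as the $\calT_i$.
\end{corol}

\begin{proof}
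(a) We have $\varphi(TX)=\varphi_i\cdot p_i^*\varphi(T(G/P_i))$, and $\partial_i$ commutes with multiplication by classes pulled back from $G/P_i$. Hence $\calT_i^\vee(a/\varphi(TX))=\calT_i(a)/\varphi(TX)$ for all $a$, and Theorem~\ref{thm:rec} applies.

(b) The map $p_i$ is the projectivization of a rank two bundle $E$. The class $x=c_1^T(T_{p_i})$ satisfies $\partial_i(x)=2$ and $x^2=p_i^*(c_1^T(E)^2-4c_2^T(E))$. As $\partial_i(1)=0$, the operator $\partial_i$ kills the even powers of $x$. The identity
\[
\widetilde Q(x)=\tfrac{1-y}{2}\,x+\tfrac{1+y}{2}\,x\coth(x/2)
\]
shows that $\widetilde Q$ and $Q$ both have odd part $\frac{1-y}2x$. Thus $\partial_i(\varphi_i)=1-y$. It follows that $(\varphi_i\partial_i)^2=(1-y)\varphi_i\partial_i$, which is (b). Together with Theorem~\ref{thm:rec}, this gives
\begin{equation}\label{E:regular}
\calT_i(C_u)=\begin{cases}C_{us_i}&\text{if }us_i>u\,;\\-(1+y)C_u-yC_{us_i}&\text{if }us_i<u\,.\end{cases}
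\end{equation}

(c) We use induction on $k$. For $k=0$ the pairing is the restriction of $C_u$ to $e_{w_0}$. If $u\ne w_0$, the towers in the expansion \eqref{E:expand} of $[X(u)^\circ]$ have $B$-stable images of dimension less than $\dim X$. These images miss the open orbit $X(w_0)^\circ$, so the restriction is zero. The case $u=w_0$ then follows from $\sum_uC_u=C[\id_X]=\varphi(TX)$.

Now suppose that a class $b$ satisfies $\langle C_u,b\rangle=\delta_{u,v}\,c$ for all $u$, with $c\in R$, and let $vs_i<v$. By adjointness and \eqref{E:regular}, $\langle C_u,\operL_i(b)\rangle$ equals $\langle C_{us_i},b\rangle$ if $us_i>u$, and $-y\langle C_{us_i},b\rangle$ otherwise. The equality $us_i=v$ can occur only in the first case. Hence $\langle C_u,\operL_i(b)\rangle=\delta_{u,vs_i}\,c$, which completes the induction.

(d) By (c), the $C_u$ are linearly independent over $R$, so they form a basis over its fraction field. In this basis, \eqref{E:regular} is right multiplication by the $i$-th generator in the Iwahori-Hecke algebra with parameter $q=-y$ \cite[Chapter~7]{Hum}. This proves the braid relations for the $\calT_i$. The relations for the $\calT_i^\vee$ follow by taking adjoints for the nondegenerate pairing $\langle-,-\rangle$.
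\end{proof}

\begin{remark}
Since $p_i$ is $G$-equivariant, \eqref{E:bruhat} remains true after translation by $w_0$. Therefore Theorem~\ref{thm:rec} and part (a) also hold, with the same proofs, for the opposite cells $Y(w_0w)^\circ=w_0X(w)^\circ$ in place of $X(w)^\circ$. The recursion then starts from the point $e_{w_0}$.
\end{remark}

\end{document}
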